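# No Constant-Factor Approximation for Translational Bin Packing of Convex Polygons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cutting pieces of fixed orientation from as few sheets as possible is a basic task in manufacturing. We study its geometric form, in which convex polygons are translated into a minimum number of unit squares. The related strip, area and perimeter problems admit constant-factor approximations, and so does bin packing if the polygons are shorter than the bin by a constant margin. Aamand, Abrahamsen, Beretta and Kleist, and subsequently Kurpisz and Suter, left open whether there is an $\mathcal O(1)$-approximation for arbitrary convex polygons.

We answer this question in the negative. For every constant $C$, the problem is NP-hard to approximate within a factor of $C$, even if each polygon has at most six vertices. Unless NP has quasi-polynomial-time algorithms, there is also no efficient $o(\log\log\log\log n)$-approximation. The proof shows that thin hexagons along the diagonal of the bin simulate a scheduling problem exactly, and then establishes a gap for that problem.

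## 1 Introduction

When parts are cut from fabric, wood or rolled metal, the grain of the material often prescribes their orientation. If the material comes in sheets of a standard size, the task is to translate the parts into as few sheets as possible. This paper concerns the approximability of that task for convex parts.

For axis-parallel rectangles, the absolute approximation ratio is settled. There is an efficient $2$-approximation [12], and no smaller ratio is possible unless $\mathrm P=\mathrm{NP}$ [14]. Under the same assumption there is no asymptotic approximation scheme [7].

For convex polygons, Alt, de Berg and Knauer [5] gave a constant-factor approximation for the minimum-area container. Their algorithm sorts the polygons by slope and arranges them in fans. Aamand, Abrahamsen, Beretta and Kleist [3] carried this over to strip packing and perimeter minimization. For Polygon Bin Packing they needed a restriction, and obtained:

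- An $11$-approximation for polygons of diameter at most $\frac1{10}$.

They left the unrestricted case open. Kurpisz and Suter [13] improved all of these ratios and proved two results towards an $\mathcal O(1)$-approximation for arbitrary convex polygons:

- An $\mathcal O(1/\delta)$-approximation if each polygon has width or height at most $1-\delta$.
- An $\mathcal O(1)$-approximation if, up to translation, the polygons have a constant number of different spines. A spine joins a lowest and a highest point of a polygon.

Recent bin packing results for online inputs [2], star-shaped polygons [4] and convex polyhedra [1] also need a margin between the objects and the bin. The approximation schemes of [9] apply to convex polygons only if they are fat. To our knowledge, the only known hardness bounds for convex polygons are those inherited from rectangles.

### 1.1 Our results

We prove that the algorithm asked for in [3, 13] does not exist unless $\mathrm P=\mathrm{NP}$. The following statements hold already for convex polygons with at most six vertices.

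- For every constant $C$, it is NP-hard to approximate Polygon Bin Packing within a factor of $C$.
- This remains true if an additive constant is allowed, or if reflections in the axes and rotations by multiples of $\pi/2$ are allowed.
- There is no efficient $o(\log\log\log\log n)$-approximation for $n$ polygons, unless $\mathrm{NP}\subseteq\mathrm{DTIME}(n^{\mathcal O(\log n)})$.

Our polygons are needles almost as long as the diagonal of the bin, and they are forced to fan out from one corner. The distance of the apex of the fan from that corner, on a logarithmic scale, acts as a *level* of the bin. The length of a needle and the thickness of its tip confine it to an interval of levels. Two further vertices determine which other needles it collides with on each level. This gives an exact reduction from a problem that we call Tree Scheduling.

In our hard scheduling instances, each job either runs close to its home level or competes for a few distant machines. A balanced coloring of a hypergraph coordinates the jobs so that few of them need distant machines at once. If instead every dense vertex set contains many hyperedges, we find a path in the tree along which too many conflicting jobs stay close to the same home.

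Several ideas come from earlier work. Slopes of thin pieces encode numbers in the online lower bounds of [3]. Accumulating congestion through nested layers of jobs is the idea behind the hardness of machine minimization by Chuzhoy and Naor [8]. Their jobs choose among unrelated intervals, whereas here convexity makes conflicts monotone in the level. The hypergraph problem is a variant of one shown to be hard by Guruswami and Lee [11].

Section 3 treats the hypergraph problem, Section 4 the geometry and Section 5 the scheduling problem. Section 6 combines them.

## 2 Preliminaries

We write $[n]=\{1,\dots,n\}$, and $\log$ has base $2$. The **density** of a subset $A$ of a finite set $V$ is $|A|/|V|$. Polygons are given by their vertices, which have rational coordinates written in binary. A **packing** places translates of the polygons with pairwise disjoint interiors.

**Problem 1 (Polygon Bin Packing).**
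**Input:** A finite collection $I$ of convex polygons, each of which fits into $[0,1]^2$ by translation.
**Goal:** Find the least number $\operatorname{opt}(I)$ of unit squares into which $I$ can be packed.

**Definition 2.** A **tree instance** $T$ consists of a number $M$ of **levels** and a rooted ordered tree with edge labels in $\{0,\dots,M\}$. At each node, the labels of the edges to the children are non-decreasing from left to right. The leaves are called **jobs**, and $\prec$ is their left-to-right order. If a job $j$ lies below a node $u$, then $\lambda(u,j)$ is the label of the first edge on the path from $u$ to $j$.

Each job $j$ has a **range** $\{h_j,\dots,h'_j\}$, where $1\le h_j\le h'_j\le M$. We call $h_j$ its **home**. It also has two **spikes**, each a pair $(u,r)$ of a proper ancestor $u$ of $j$ and a level $r\in[M]$. Jobs $j\prec j'$ **conflict on level $m$** if $j$ has a spike $(u,r)$ such that $j'$ lies below $u$ and
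$$r+\lambda(u,j')\le m .$$
The size of $T$ is $M$ plus the number of nodes.

**Problem 3 (Tree Scheduling).**
**Input:** A tree instance $T$.
**Goal:** Assign the jobs to the least number $\operatorname{opt}(T)$ of machines. Each machine is given a level, which must lie in the range of each of its jobs, and no two of its jobs may conflict on that level. Several machines may have the same level.

## 3 Label Cover and Balanced Hypergraphs

A Label Cover instance is a bipartite graph with sides $U$ and $W$, together with a map $\pi_f:[R]\to[R]$ for each edge $f$. A labeling $a:U\cup W\to[R]$ satisfies $f=uw$, where $u\in U$, if $\pi_f(a(u))=a(w)$. We use the following consequence of the PCP theorem [6] and parallel repetition [15]. For the regularity, see [10].

**Theorem 4.** *Given $\eta\in(0,\frac12]$ and a 3-SAT formula $\varphi$, one can compute in time $|\varphi|^{\mathcal O(\log(1/\eta))}$ a Label Cover instance on a biregular graph with $R\le\eta^{-\mathcal O(1)}$ and the following properties. If $\varphi$ is satisfiable, some labeling satisfies all edges. Otherwise, every labeling satisfies at most an $\eta$-fraction of them.*

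Guruswami and Lee [11] showed that large independent sets are hard to find in hypergraphs that have a nearly balanced coloring. We need only a rough balance, but we also need a count of hyperedges and explicit parameters. We therefore give a direct proof, whose decoding step follows Feige's multi-prover system [10].

**Lemma 5.** *Let $q\ge2$ be a power of two and let $\delta\in(0,\frac12]$. There are a multiple $d$ of $q$ and a number $\delta'\in(0,1]$ with the following property. From a 3-SAT formula $\varphi$, one can compute a set $V$ with $d\mid |V|$ and a non-empty multiset $E$ of $d$-tuples over $V$ such that:*

1. *If $\varphi$ is satisfiable, there is a coloring $\chi:V\to\mathbb F_q$ under which each color occupies at most $3d/q$ positions of each tuple in $E$.*
2. *Otherwise, for every $A\subseteq V$ of density at least $\delta$, at least a $\delta'$-fraction of the tuples in $E$ lie in $A^d$.*

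*With $Q=q\log(1/\delta)$, we have $\log(1/\delta')\le Q^{\mathcal O(1)}$, and the running time is $|\varphi|^{Q^{\mathcal O(1)}}$.*

*Proof.* Let $b=8q/\delta$ and apply Theorem 4 with $\eta=(\delta/2)^q/(qb)^2$. Let $p$ be the least power of two with $p\ge 2q^2\ln(2q^2R)$, and set $d=qp$.

Take the least $r$ with $q^r\ge\max\{R,p\}$. Identify the labels with distinct points of $\mathbb F_q^r$, and let $Z$ be the set of affine functions $\mathbb F_q^r\to\mathbb F_q$. For uniform $z\in Z$, the values $z(a)$ are uniform and pairwise independent. Put $V=U\times Z$. Then $d$ divides $|Z|=q^{r+1}$, and hence $|V|$.

A *star* is a sequence of edges $f_1=u_1w,\dots,f_q=u_qw$ with a common endpoint $w\in W$. Repetitions are allowed. A *candidate* is a star together with functions $z_{t,s}\in Z$ for $t\in[q]$ and $s\in[p]$. It is *balanced* if, for all labels $a_1,\dots,a_q$ with $\pi_{f_1}(a_1)=\dots=\pi_{f_q}(a_q)$, no value occurs more than $3p$ times among the $z_{t,s}(a_t)$.

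Each balanced candidate contributes the tuple $((u_t,z_{t,s}))_{t,s}$ to $E$. Using each constant function $p$ times gives a balanced candidate, so $E\ne\emptyset$. If a labeling $a$ satisfies all edges, then $\chi(u,z)=z(a(u))$ proves (1).

Now let $\varphi$ be unsatisfiable and let $A$ have density at least $\delta$. Call $u\in U$ *good* if $A_u=\{z:(u,z)\in A\}$ has density at least $\delta/2$. At least a $\delta/2$-fraction of $U$ is good. For good $u$, let $\Lambda(u)$ be the set of labels $a$ for which some $c_a\in\mathbb F_q$ has
$$\Pr_{z\in A_u}[z(a)=c_a]>\frac3{2q}.$$
For all other $u$, let $\Lambda(u)=\emptyset$.

These lists are short. For good $u$, put $F(z)=\sum_{a\in\Lambda(u)}(\mathbf 1[z(a)=c_a]-1/q)$. Pairwise independence gives
$$\frac{|\Lambda(u)|}{q}\ \ge\ \mathbb E_{z\in Z}F(z)^2\ \ge\ \frac\delta2\big(\mathbb E_{z\in A_u}F(z)\big)^2\ \ge\ \frac\delta2\cdot\frac{|\Lambda(u)|^2}{4q^2},$$
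so $|\Lambda(u)|\le b$.

Choose a uniformly random star. By biregularity and Jensen's inequality, all $u_t$ are good with probability at least $(\delta/2)^q$. Let $P$ be the probability that $\pi_{f_1}(\Lambda(u_1))$ meets $\pi_{f_2}(\Lambda(u_2))$.

To bound $P$, label each $u$ by a random element of $\Lambda(u)$. Label each $w$ by choosing a random edge $f=uw$ and applying $\pi_f$ to a fresh random element of $\Lambda(u)$. Use an arbitrary label when a list is empty. This satisfies at least a $P/b^2$-fraction of the edges in expectation, so $P\le b^2\eta$. By a union bound over pairs, with probability at least $\frac12(\delta/2)^q$ all $u_t$ are good and the sets $\pi_{f_t}(\Lambda(u_t))$ are pairwise disjoint.

Fix such a star and choose the $z_{t,s}$ independently and uniformly. With probability at least $(\delta/2)^d$, we have $z_{t,s}\in A_{u_t}$ for all $t,s$. Condition on this event. For $t\in[q]$, $a\notin\Lambda(u_t)$ and $c\in\mathbb F_q$, Hoeffding's inequality gives
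$$\Pr\big[\,|\{s:z_{t,s}(a)=c\}|>2p/q\,\big]\le e^{-p/(2q^2)}\le\frac1{2q^2R}.$$
So with probability at least $\frac12$, none of these events occurs.

In that case the candidate is balanced. Indeed, if all $\pi_{f_t}(a_t)$ agree, then $a_t\in\Lambda(u_t)$ for at most one $t$, and so each value occurs at most $p+q\cdot 2p/q=3p$ times. This proves (2) with $\delta'=\frac14(\delta/2)^{q+d}$.

Finally, $\log(1/\eta)$, $d$ and $\log|Z|$ are all at most $Q^{\mathcal O(1)}$. This bounds $\log(1/\delta')$ and the time needed to enumerate and test all candidates. ∎

## 4 An Exact Reduction from Tree Scheduling to Polygon Bin Packing

This section contains the geometric part of the proof.

**Theorem 6.** *Given a tree instance $T$, one can compute in polynomial time a collection $I$ of convex polygons, each with at most six vertices, such that $\operatorname{opt}(I)=\operatorname{opt}(T)$.*

We repeat the instance in two ways. Repetition at many scales forces the polygons of some scale to fan out from a corner. Repetition within a scale forces each bin to keep a single level on some copy. The theorem follows from Lemmas 7 and 8.

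### 4.1 The Polygons

Let $T$ have $n$ jobs, so that $\operatorname{opt}(T)\le n$. Form $T^*$ by attaching $nM$ copies of $T$ to a new root with edges of label $0$. It has $n^*=n^2M$ jobs, and jobs of different copies never conflict. Set
$$\theta=\frac1{16(n^*+1)}.$$

We give each node $u$ of $T^*$ an interval $[\beta_u-\ell_u,\beta_u]$. The root receives $[1,2]$. The children of $u$ with edge label $\gamma$ receive, from left to right, equal parts of
$$\big[\beta_u-\theta^\gamma\ell_u,\ \beta_u-\tfrac12\theta^\gamma\ell_u\big].$$
Since $\theta<\frac12$, the intervals of siblings are interior-disjoint and appear in the order of the tree.

Let $\ell=\min_u\ell_u$, and let $\tau_j\in[1,2]$ be the midpoint of the interval of job $j$. Then
$$\tau_{j'}-\tau_j\ge\ell\quad\text{if } j\prec j', \tag{1}$$
$$\tfrac12\theta^{\lambda(u,j')}\le\frac{\beta_u-\tau_{j'}}{\ell_u}\le\theta^{\lambda(u,j')}\quad\text{if $j'$ lies below $u$}. \tag{2}$$
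Moreover, if $j\prec j'$ and $j$ lies below $u$ but $j'$ does not, then $\tau_{j'}>\beta_u$.

Put $c_m=\ell\theta^m$ for all $m\ge1$, and $\varepsilon=c_{M+1}/100$. The **scales** are the numbers $\mu\in\{\varepsilon,\varepsilon^2,\dots,\varepsilon^{n+1}\}$. The **$\mu$-coordinates** of a point $(x,y)$ are $(x,z)$, where $z=(x-y)/\mu$. In these coordinates the bin is
$$0\le x\le1,\qquad x-1\le\mu z\le x. \tag{3}$$
When comparing polygons, "above" and "below" refer to $z$.

For each job $j$ of $T^*$ and each scale $\mu$, the instance $I$ contains a polygon $p_{j,\mu}$. Let $a=\mu c_{h_j}/8$. In $\mu$-coordinates, $p_{j,\mu}$ is the convex hull of six points $(x,\tau_jx+t)$. Four of the pairs $(x,t)$ are
$$(a,0),\qquad(1,0),\qquad(a,c_{h'_j+1}),\qquad(1,\ell).$$
Each spike $(u,r)$ of $j$ contributes one more pair,
$$\big(x_0,\ (\beta_u-\tau_j)x_0\big),\qquad\text{where } x_0=c_r/\ell_u .$$

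Note that $a\le\varepsilon$, that $2\varepsilon\le x_0\le\theta$, and that $t\ge0$ in all six pairs. The first two points therefore span the lower edge of the polygon, which we call its **base**. All numbers are rational and have polynomial bit length.

We write each translation of $p_{j,\mu}$, in $\mu$-coordinates, as $(-\xi,\ v-\tau_j\xi)$, and we call $v$ its **offset**. The translated base lies on the line $z=\tau_jx+v$.

### 4.2 From Schedules to Packings

**Lemma 7.** *Every polygon of $I$ fits into a bin, and $\operatorname{opt}(I)\le\operatorname{opt}(T)$.*

*Proof.* Take a machine of level $m$ in an optimal schedule of $T$. Let $j_1\prec j_2\prec\cdots$ be all copies of its jobs in $T^*$. For every scale $\mu$, place $p_{j_i,\mu}$ with $\xi=0$ and offset $ic_{m+1}$. We show that this is a packing into one bin.

Since $h_j\le m\le h'_j$ for each of these jobs $j$, every point of the placed polygon $p_{j,\mu}$ satisfies $a\le x\le 1$ and
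$$100\varepsilon\le z\le3x+(n^*+1)c_{m+1}=3x+c_m/16 .$$
Thus $0\le\mu z\le3\mu x+a/2\le x$, and (3) holds. Also $x-y\in[100\varepsilon\mu,4\mu]$, so polygons of different scales are disjoint.

Now consider two of the jobs, $j\prec j'$, at the same scale. Their offsets differ by at least $c_{m+1}$. The line through the base of $p_{j',\mu}$ therefore separates the two polygons if each of the six pairs $(x,t)$ of $j$ satisfies
$$t-(\tau_{j'}-\tau_j)x\le c_{m+1}.$$
For the first four pairs this follows from $m\le h'_j$ and (1).

For a spike $(u,r)$, the left-hand side equals $(\beta_u-\tau_{j'})c_r/\ell_u$. It is negative if $j'$ is not below $u$. Otherwise it is at most $c_{r+\lambda(u,j')}$ by (2), and $r+\lambda(u,j')\ge m+1$ because the jobs do not conflict on level $m$. ∎

### 4.3 From Packings to Schedules

**Lemma 8.** $\operatorname{opt}(T)\le\operatorname{opt}(I)$.

*Proof.* Fix an optimal packing. By Lemma 7 it uses at most $n$ bins.

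*Step 1: arbitrary placements.* Applying (3) to the two ends of the base of a placed polygon $p_{j,\mu}$ gives
$$0\le\xi\le a\le\varepsilon,\qquad-\tau_j-c_{h_j}/8\le v\le c_{h_j}/8 . \tag{4}$$
In particular, its base satisfies $|z|\le3$ in the coordinates of its own scale, and its projection to the $x$-axis contains $X=[\varepsilon,1-\varepsilon]$.

The length of its cross-section at abscissa $x$ is concave in $x$. It equals $c_{h'_j+1}$ at the left end and $\ell$ at the right end. Hence it is at least $c_{h'_j+1}$ on all of $X$, and at least $\ell/2$ at $x=1-\varepsilon$. As cross-sections over $X$ have positive length and vary continuously, of any two polygons in a bin, one lies above the other on all of $X$.

*Step 2: choosing a scale.* There are $n+1$ scales, so some scale $\mu$ is not the smallest scale present in any bin. From now on we use $\mu$-coordinates, and we write $\xi_j,v_j$ for the placement of $p_j=p_{j,\mu}$.

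The bin of $p_j$ contains a polygon $p'$ of scale at most $\varepsilon\mu$, whose base satisfies $|z|\le3\varepsilon$. By (4), the top of $p_j$ at $x=1-\varepsilon$ has
$$z\ \ge\ \tau_j(1-\varepsilon)+v_j+\ell/2\ \ge\ \ell/2-c_{h_j}/8-2\varepsilon\ >\ 3\varepsilon .$$
Thus $p_j$ lies above $p'$. Comparing the two at $x=\varepsilon$ gives $\tau_j\varepsilon+v_j\ge-3\varepsilon$, and so
$$-5\varepsilon\le v_j\le c_{h_j}/8 . \tag{5}$$

*Step 3: levels.* Let $\omega_j=v_j+c_{h'_j+1}$. By (5), we have $c_{h'_j+1}/4<\omega_j\le c_{h_j}/4$. So there is a unique level $m(j)$ in the range of $j$ with
$$c_{m(j)+1}/4<\omega_j\le c_{m(j)}/4 .$$

Suppose that $j\prec j'$ and that $p_j,p_{j'}$ share a bin. Both offsets have absolute value at most $\ell/8$. By (1), the base of $p_{j'}$ is then strictly above that of $p_j$ at $x=\frac12$, so $p_{j'}$ lies above $p_j$ on $X$. At $x=\varepsilon$ this gives $v_{j'}\ge\omega_j-\varepsilon$. As $\omega_{j'}\ge v_{j'}+100\varepsilon$, we obtain $\omega_{j'}>\omega_j$ and hence
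$$m(j')\le m(j). \tag{6}$$

Suppose further that $m(j)=m(j')=m$. We claim that the jobs do not conflict on level $m$. Otherwise, let $(u,r)$ be the spike of $j$ that causes the conflict. Its point is placed at abscissa $x_0-\xi_j\in X$, and it lies on or below the base of $p_{j'}$. Together with (2), this gives
$$v_{j'}-v_j\ \ge\ (\beta_u-\tau_{j'})x_0+(\tau_{j'}-\tau_j)\xi_j\ \ge\ \tfrac12c_{r+\lambda(u,j')}\ \ge\ \tfrac12c_m .$$
But $v_{j'}-v_j\le c_m/4+5\varepsilon<c_m/2$, which proves the claim.

*Step 4: choosing a copy.* By (6), the level changes at most $M-1$ times along the jobs of one bin. The jobs of each copy of $T$ are consecutive under $\prec$. Hence at most $n(M-1)$ copies have two jobs of different levels in a common bin. There are $nM$ copies, so some copy has no such pair. On this copy each bin uses at most one level, and by Step 3 the bins form a feasible schedule of $T$. ∎

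## 5 No Efficient $\mathcal O(1)$-Approximation for Tree Scheduling

We now prove a gap for the scheduling problem.

**Theorem 9.** *Given a positive integer $C$ and a 3-SAT formula $\varphi$, one can compute a tree instance $T$ and an integer $B$ such that $\operatorname{opt}(T)\le B$ if $\varphi$ is satisfiable, and $\operatorname{opt}(T)>CB$ otherwise. The running time is $|\varphi|^{f(C)}$, where $f(C)=2^{2^{2^{\mathcal O(C)}}}$.*

Let $D=6C$, let $K$ be the least power of two with $K\ge12D$, and set
$$w=2K,\qquad H=2^K-1,\qquad L=DwH+1,\qquad q=K^L .$$
Since $2K^3\le2^K$, we have
$$L\le KwH\qquad\text{and}\qquad12DwH\,2^{-w}\le1/K. \tag{7}$$

### 5.1 Sparse Sequences and Random Strategies

For $k\in[K+1]$ let $\gamma_k=2^{k-1}-1$. An integer $o\in\{0,\dots,H-1\}$ has **class** $k\in[K]$ if $\gamma_k\le o<\gamma_{k+1}$. Class $k$ has $2^{k-1}$ members.

**Definition 10.** A sequence over $[K]$ is **sparse** if, for each $k\in[K]$, at most $Dw(2^k-1)$ of its entries are at most $k$. In particular, its length is less than $L$.

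A **strategy** is a vector $\sigma\in[K]^L$. For a sparse sequence $\kappa=(k_1,\dots,k_{i-1})$, the **rank** of $\sigma$ at $\kappa$ is
$$\rho(\kappa,\sigma)=|\{t<i:\ k_t\le\sigma_t=\sigma_i\}| .$$
We say that $\sigma$ **overflows** at $\kappa$ if $\rho(\kappa,\sigma)\ge w2^{\sigma_i-1}$.

In the instance below, a strategy tells the $i$-th job on a path to run at a distance of class $\sigma_i$ from its home. The rank counts the earlier jobs that are in its way.

**Lemma 11.** *At any sparse sequence, at most a $2^{-w}$-fraction of the strategies overflow.*

*Proof.* Choose $\sigma$ uniformly, condition on $\sigma_i=k$, and let $s=w2^{k-1}$. At most $2Ds$ indices $t<i$ have $k_t\le k$. Each of them has $\sigma_t=k$ independently with probability $1/K$. The probability of an overflow is therefore at most
$$\binom{2Ds}{s}K^{-s}\le(2eD/K)^s\le2^{-s}\le2^{-w}.\qquad∎$$

### 5.2 The Instance

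Set $\delta_1=\frac12$. For $i=1,\dots,L$, apply Lemma 5 to $\varphi$ with parameters $q$ and $\delta_i/2$. This gives $V_i,E_i,d_i,\delta'_i$, and we set
$$\delta_{i+1}=\frac{\delta_i\delta'_i}{4K}.$$
Identify $V_i$ with $\{0,\dots,|V_i|-1\}$. Let $N_0=1$ and $N_i=|V_1|\cdots|V_i|$. For $i\ge1$, both $d_i$ and $K$ divide $N_i$. Put
$$N=N_L,\qquad M=H(N+1),\qquad B=3wHN.$$

An **address** is a vector $g\in V_1\times\dots\times V_L$, and a **shift** is a number $s\in[H]$. The map
$$h(s,g)=s+H\sum_{t=1}^Lg_tN_{t-1}$$
is a bijection from the pairs $(s,g)$ to $[HN]$.

Let $Y_i=V_{i+1}\times\dots\times V_L$, where $Y_L$ consists of the empty vector. For a **suffix** $y=(g_{i+1},\dots,g_L)\in Y_i$, define
$$m_i(y)=H\Big(1+N_i+\sum_{t>i}g_tN_{t-1}\Big)\le M .$$
For every shift $s$ and every address $g$ ending in $y$,
$$h(s,g)+H\ \le\ m_i(y)\ <\ h(s,g)+2HN_i . \tag{8}$$

Apart from the root, the inner nodes of $T$ are states, batches and slots. A **state** of stage $i$ has a type $(s;\,g_1,\dots,g_{i-1};\,k_1,\dots,k_{i-1})$. Its **history** $(k_1,\dots,k_{i-1})$ is sparse, so $i\le L$. The root has one state of stage $1$ as a child for each shift $s$. Below a state of stage $i$ with the above type, the tree continues as follows.

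- The state has one child for each tuple $e\in E_i$, called a **batch**.
- The batch of $e$ has $S_i=4DwHN_i$ children, called **slots**. Each of the $d_i$ positions of $e$ receives $S_i/d_i$ slots, which are marked with the vertex at that position.
- The first children of a slot marked $g_i$ are jobs, one for each $y\in Y_i$. The job $j$ for $y$ has address $g=(g_1,\dots,g_i,y)$, and
$$h_j=h(s,g),\qquad h'_j=m_i(y).$$
Its spikes are (its slot, $h_j$) and (its batch, $h_j+H$).
- After these jobs, the slot has one child for each $k\in[K]$ such that $(k_1,\dots,k_{i-1},k)$ is sparse, in increasing order of $k$. This child is a state of type $(s;\,g_1,\dots,g_i;\,k_1,\dots,k_{i-1},k)$, and the edge to it has label $\gamma_k$.

All other edges have label $0$. Batches, slots and jobs inherit the stage, shift and history of the closest state above them.

In a schedule, a job $j$ on a machine of level $m$ is **near of class $k$** if $m-h_j$ has class $k$. It is **far** if $m\ge h_j+H$.

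### 5.3 The Satisfiable Case

**Lemma 12.** *If $\varphi$ is satisfiable, then $\operatorname{opt}(T)\le B$.*

*Proof.* Open $w$ *regular* machines on each level. For each $i\in[L]$ and $y\in Y_i$, also open $N_i/K$ *reserve* machines of level $m_i(y)$. By (7), the total is $wM+LN/K\le B$.

Identify the $q$ strategies with the elements of $\mathbb F_q$ in any way. With the colorings $\chi_i$ of Lemma 5, give address $g$ the strategy
$$\sigma(g)=\chi_1(g_1)+\dots+\chi_L(g_L).$$
For $h\in[HN]$ and $k\in[K]$, number the $w2^{k-1}$ regular machines on the levels $h+\gamma_k,\dots,h+\gamma_{k+1}-1$, starting from $0$.

Consider a job $j$ of stage $i$ with address $g$, suffix $y$ and history $\kappa$. If $\sigma(g)$ does not overflow at $\kappa$, put $j$ on the machine with number $\rho(\kappa,\sigma(g))$ in the numbering for $h=h_j$ and $k=\sigma(g)_i$. Otherwise $j$ will use a reserve machine of $(i,y)$.

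*Regular machines.* Suppose that jobs $j\prec j'$, of stages $i$ and $i'$, share a regular machine of level $m$ and conflict on this level. Since $j$ is near, the conflict comes from its first spike. Thus $j'$ lies below the slot of $j$, and the jobs have the same shift. Their homes are congruent modulo $H$ and both lie in $(m-H,m]$, so they are equal. Hence the jobs have the same address, the same strategy $\sigma$, the same class $k=\sigma_i=\sigma_{i'}$ and the same rank.

A slot has at most one job of each address among its children. So $i'>i$, and the history $(k_1,\dots,k_{i'-1})$ of $j'$ extends that of $j$. The conflict means that $\gamma_{k_i}\le m-h_j$, that is, $k_i\le k$. Every index counted in the rank of $j$ is counted in the rank of $j'$, and so is the index $i$. Thus the ranks differ, a contradiction.

*Reserve machines.* Fix a batch of stage $i$ and a suffix $y\in Y_i$. The $S_i$ jobs of stage $i$ with suffix $y$ in this batch have the same history. Their strategies are $\chi_i(g_i)+c$ for a common $c\in\mathbb F_q$. By Lemma 11, at most $2^{-w}q$ colors $\chi_i(g_i)$ lead to an overflow. By Lemma 5, each color occurs on at most $3S_i/q$ slots. So by (7), at most
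$$3\cdot2^{-w}S_i\le N_i/K$$
of these jobs overflow. We put them on distinct reserve machines of $(i,y)$.

Each reserve machine now has jobs of a single stage, at most one from each batch. A job conflicts with a later job only if that job lies below its batch. Distinct batches of the same stage have disjoint subtrees, so there is no conflict. ∎

### 5.4 The Unsatisfiable Case

**Lemma 13.** *If $\varphi$ is unsatisfiable, then $\operatorname{opt}(T)>CB$.*

*Proof.* Suppose that a schedule uses at most $CB=DwHN/2$ machines. Call $h\in[HN]$ **light** if, for every $t\ge1$, the levels $h,\dots,h+t-1$ have at most $Dwt$ machines in total.

At least half of $[HN]$ is light, by the covering argument of the one-sided Hardy–Littlewood maximal inequality. Namely, repeatedly take the smallest uncovered $h$ that is not light, and cover an interval $h,\dots,h+t-1$ that witnesses this. The intervals are disjoint, so their total length is at most $CB/(Dw)=HN/2$. We can therefore fix a shift $s$ such that $h(s,g)$ is light for at least half of the addresses $g$.

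For $i=1,\dots,L$ we find a state $u_i$ of type $(s;\,g_1,\dots,g_{i-1};\,k_1,\dots,k_{i-1})$ and a set $A_i\subseteq V_i\times Y_i$ of density at least $\delta_i$. Every address $g\in\{(g_1,\dots,g_{i-1})\}\times A_i$ will have two properties:

- **(a)** The level $h(s,g)$ is light.
- **(b)** For each $t<i$, the job with address $g$ that is a child of the stage-$t$ slot above $u_i$ is near of class $k_t$.

The choice of $s$ provides $u_1$ and $A_1$. Assume that $u_i$ and $A_i$ are given.

*Choosing a batch.* For $y\in Y_i$, let $A^y=\{v\in V_i:(v,y)\in A_i\}$. For at least a $\delta_i/2$-fraction of the suffixes $y$, this set has density at least $\delta_i/2$. By Lemma 5 and averaging, there is a tuple $e\in E_i$ for which
$$Y'=\{y\in Y_i:\ \text{all entries of $e$ lie in } A^y\}$$
has density at least $\delta_i\delta'_i/2$. We move to the child of $u_i$ that is the batch of $e$.

*Choosing a slot.* Fix $y\in Y'$ and consider the $S_i$ jobs of stage $i$ with suffix $y$ in this batch. By (a), all their homes are light. Let $h$ be the smallest one. By (8), these jobs run on the levels $h,\dots,h+2HN_i-1$, which have at most $2DwHN_i=S_i/2$ machines. Two of these jobs that are far cannot share a machine, because of the second spike of the earlier one. So at least $S_i/2$ of them are near.

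By averaging over slots and classes, there are a slot of the batch and a class $k_i$ such that, for at least $|Y'|/(2K)$ suffixes $y\in Y'$, the job for $y$ in this slot is near of class $k_i$. Let $g_i$ be the mark of the slot, and let $A_{i+1}\subseteq Y_i$ be the set of these suffixes. It has density at least $\delta_{i+1}>0$, and $\{g_i\}\times A_{i+1}\subseteq A_i$.

*The history stays sparse.* Take any $y\in A_{i+1}$, and let $g=(g_1,\dots,g_i,y)$ and $h=h(s,g)$. Let $j_1\prec\dots\prec j_i$ be the jobs with address $g$ in the $i$ slots chosen so far. Each $j_t$ is near of class $k_t$, so its level is at least $h+\gamma_{k_t}$. For $t'>t$, the job $j_{t'}$ lies below the slot of $j_t$ through an edge of label $\gamma_{k_t}$. Thus $j_t$ and $j_{t'}$ conflict on the level of $j_t$, and the $i$ jobs use distinct machines.

For each $k$, the jobs $j_t$ with $k_t\le k$ run on the $2^k-1$ levels starting at $h$. Since $h$ is light, there are at most $Dw(2^k-1)$ such jobs. Hence $(k_1,\dots,k_i)$ is sparse.

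If $i<L$, the chosen slot therefore has a child state $u_{i+1}$ with this history, and (a) and (b) hold for $u_{i+1}$ and $A_{i+1}$. If $i=L$, we have found a sparse sequence of length $L$, which contradicts Definition 10. ∎

*Proof of Theorem 9.* Lemmas 12 and 13 give the gap. For the running time, let $Q_i=q\log(2/\delta_i)$. Then $Q_1=2q$, and Lemma 5 gives $Q_{i+1}\le Q_i^{\mathcal O(1)}$ with an absolute constant in the exponent. So all $Q_i$ are at most $2^{2^{\mathcal O(L)}}$, and each pair $(V_i,E_i)$ is computed in time $|\varphi|^{2^{2^{\mathcal O(L)}}}$.

A bound of the same form holds for $N$, $M$ and every degree in $T$. As $T$ has depth $\mathcal O(L)$, it also holds for the size of $T$ and the time to build it. Finally, $L=2^{\mathcal O(C)}$. ∎

## 6 No Efficient $\mathcal O(1)$-Approximation for Polygon Bin Packing

Combining the two reductions gives our main result.

**Theorem 14.** *For every constant $C\ge1$, the following problem is NP-hard. Given an integer $B$ and a collection $I$ of convex polygons with at most six vertices each, distinguish $\operatorname{opt}(I)\le B$ from $\operatorname{opt}(I)>CB$. In particular, Polygon Bin Packing has no polynomial-time $\mathcal O(1)$-approximation unless $\mathrm P=\mathrm{NP}$.*

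*Proof.* Apply Theorem 9 with $\lceil C\rceil$, and then Theorem 6. Both steps take polynomial time for fixed $C$. ∎

**Remark 15.** The widths and heights of our polygons are exponentially close to $1$, although all coordinates have polynomial bit length. By the $\mathcal O(1/\delta)$-approximation of [13], hard instances must contain polygons whose width and height both tend to $1$. Our proof does not cover vertices on a grid of polynomial size or polygons with at most five vertices, and we do not determine the optimal ratio as a function of $n$.

The remaining results announced in the introduction follow from the same reduction.

**Corollary 16.** *The following hold for Polygon Bin Packing with at most six vertices per polygon.*

1. *Unless $\mathrm P=\mathrm{NP}$, there are no constants $\alpha,\beta$ for which a polynomial-time algorithm always uses at most $\alpha\operatorname{opt}(I)+\beta$ bins.*
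2. *The same is true if each polygon may also be transformed by any of the eight symmetries of the square.*
3. *Unless $\mathrm{NP}\subseteq\mathrm{DTIME}(n^{\mathcal O(\log n)})$, no polynomial-time algorithm has ratio $o(\log\log\log\log n)$ on instances with $n$ polygons.*

*Proof.* Statement (1) follows from Theorem 14, since $\operatorname{opt}(I)\ge1$.

For (2), split each bin into eight according to the symmetry applied to its polygons, and undo that symmetry on each new bin. This gives a translational packing. The two optima thus differ by a factor of at most $8$, and the gap of Theorem 14 remains arbitrarily large.

For (3), apply Theorems 9 and 6 with $C=\lfloor c\log\log\log\log|\varphi|\rfloor$ for a small constant $c>0$. For large $|\varphi|$, the running time and the number of polygons are at most $|\varphi|^{\log|\varphi|}$. An algorithm as in (3) then has ratio less than $C$ on these instances, so it decides satisfiability in time $|\varphi|^{\mathcal O(\log|\varphi|)}$. ∎
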